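# Free independence in ultraproduct II₁ factors via a second variation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Popa's theorem on free independence, relative to the commutant, in subalgebras of ultraproduct II₁ factors. We minimize, over the unitary group of the subalgebra, a weighted sum of the squared conditional expectations of finitely many reduced words. A second order Taylor expansion shows that the infimum is zero. The proof uses neither incremental patching nor local quantization, and the bicentralizer property of amenable subalgebras comes out as a consequence.

## 0. Introduction

The purpose of this paper is to give a simple proof of the following result of Popa ([P4], Theorem 0.1).

**0.1. Theorem.** *Let $\omega$ be a free ultrafilter on $\mathbb N$ and let $\mathbf M=\Pi_\omega M_n$, where the $M_n$ are finite factors with $\dim M_n\to\infty$. Suppose that $\mathbf Q\subset\mathbf M$ has one of the following two forms:*

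*(a) $\mathbf Q=\Pi_\omega Q_n$, where $Q_n\subset M_n$ are von Neumann subalgebras and $Q_n\not\prec_{M_n}Q_n'\cap M_n$ for every $n$;*

*(b) $\mathbf Q=B'\cap\mathbf M$, where $B\subset \mathbf M$ is a separable amenable von Neumann subalgebra.*

*Then for every separable subspace $X\subset\mathbf M\ominus(\mathbf Q'\cap\mathbf M)$ there is a diffuse abelian von Neumann subalgebra $A\subset\mathbf Q$ such that*
$$E_{\mathbf Q'\cap\mathbf M}(x_0a_1x_1\cdots a_nx_n)=0$$
*whenever $n\ge1$, $a_1,\dots,a_n\in A\ominus\mathbb C1$, $x_1,\dots,x_{n-1}\in X$ and $x_0,x_n\in X\cup\{1\}$.*

As in [P4], one also obtains amalgamated free products inside $\mathbf M$.

**0.2. Corollary.** *For $i=1,2$, let $B_i\subset N_i\subset\mathbf M$ be separable von Neumann subalgebras, where $B_1,B_2$ are amenable and are identified with one algebra $B$ by a trace preserving isomorphism. Then some unitary $u\in\mathbf M$ implements this isomorphism and satisfies $uN_1u^*\vee N_2\simeq N_1*_BN_2$.*

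Case (a) for subfactors with atomic relative commutant goes back to [P2]. Corollary 0.2 for $\mathbf M=R^\omega$ was obtained in [BDJ] using random matrices. The proofs in [P2] and [P4], and that of the non-tracial version in [HIs], rest on Popa's *incremental patching* method, which originates in [P1]. There, the local quantization principle supplies small corners of the subalgebra. A maximality argument assembles pieces supported on these corners into a partial isometry, and a second induction enlarges it to a unitary. For (b), [P4] first establishes a bicentralizer theorem and a structure theorem for commutants of separable subalgebras.

Our proof replaces these steps by one inequality. Consider an inclusion $Q\subset M$ with $Q\not\prec_M Q'\cap M$, and put $E=E_{Q'\cap M}$. For a unitary $u\in Q$, let $F(u)$ be a weighted sum of the numbers $\|E(w(u))\|_2^2$, where $w$ runs over finitely many reduced words. We move $u$ to $e^{ita}u$ and average over a finite family of self-adjoint elements $a\in Q$, chosen so that
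$$E(yaz)\approx0\qquad\text{and}\qquad \operatorname{Av}_a\,aya\approx E(y)$$
for the relevant $y,z$. The first property removes the first order term. The second shows that each summand of $F$ decreases at second order, up to a contribution from shorter words, which the weights make small. This gives
$$\inf F\le(1-t^2/2)\inf F+Kt^3$$
for $0<t\le 1$, and so $\inf F=0$. Apart from standard facts about finite von Neumann algebras and their ultraproducts, we use two results: Popa's intertwining criterion for (a), and Connes' theorem on amenability for (b).

The second order computation is modelled on the Itô formula for free unitary Brownian motion [Bi] and for Voiculescu's liberation process [V], although we use no result from that theory. Small unitary perturbations also appear in [HIo], [PS] and [D], where first order methods turn approximate independence into exact independence of finite order. The step we have not seen elsewhere is the use of an averaged second variation to produce approximate freeness in an arbitrary inclusion of the above kind.

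Section 1 collects the background. Section 2 proves the inequality, and Section 3 deduces 0.1 and 0.2. Section 4 shows that the method also covers the more general form of the theorem given in ([P4], Theorem 4.3).

## 1. Preliminaries

**1.1. Conventions.** A finite von Neumann algebra $M$ always carries a faithful normal tracial state $\tau$, and subalgebras are unital. We write $\langle x,y\rangle=\tau(y^*x)$ and $\|x\|_2=\langle x,x\rangle^{1/2}$. Separability refers to $\|\cdot\|_2$. The unitary group of $M$ is $\mathcal U(M)$. For a von Neumann subalgebra $N$, we denote by $E_N$ the trace preserving conditional expectation and by $M\ominus N$ its kernel.

A *Haar unitary* is a unitary $h$ with $\tau(h^k)=0$ for all $k\neq0$. Every diffuse algebra contains one. The powers of $h$ are orthonormal, so $\tau(xh^k)\to0$ for every $x\in M$.

**1.2. Averaging onto a commutant.** Let $Q\subset M$ and $N=Q'\cap M$. By the trace property, $E_N(vyv^*)=E_N(y)$ for $v\in\mathcal U(Q)$ and $y\in M$. We recall a classical fact: *for every finite $Y\subset M$ and every $\eta>0$, there are $v_1,\dots,v_m\in\mathcal U(Q)$ such that*
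$$\Big\|\frac1m\sum_{r=1}^m v_ryv_r^*-E_N(y)\Big\|_2\le\eta\qquad(y\in Y).\tag{1.2.1}$$

Indeed, consider the closed convex hull in $L^2(M)^Y$ of the tuples $(vyv^*)_{y\in Y}$, $v\in\mathcal U(Q)$. Its elements have coordinates in $M$, and $E_N$ sends each of them to $(E_N(y))_y$. Its unique element of least norm is invariant under conjugation by $\mathcal U(Q)$. That element therefore has coordinates in $N$, and so it equals $(E_N(y))_y$. Approximating it by a rational convex combination, and allowing repetitions among the $v_r$, gives (1.2.1).

**1.3. The intertwining criterion.** For von Neumann subalgebras $Q,N\subset M$, the notation $Q\prec_MN$ means that a corner of $Q$ embeds into $N$ inside $M$, in the sense of [P3]. All we need is Popa's criterion ([P3], 2.1 and 2.3), by which $Q\not\prec_MN$ implies the following condition.

**(1.3.1)** *For every finite $Y\subset M$ and every $\eta>0$, there is $h\in\mathcal U(Q)$ with $\|E_N(yhz)\|_2\le\eta$ for all $y,z\in Y$.*

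**1.4. Amenable algebras.** By Connes' theorem [C], a separable amenable finite von Neumann algebra is generated by an increasing sequence of finite dimensional subalgebras.

**1.5. Ultraproducts.** The algebra $\mathbf M$ in 0.1 is a II₁ factor [W], and it is non-separable [F]. In any ultraproduct $\mathbf P=\Pi_\omega P_n$ of finite von Neumann algebras, a unitary can be represented by a sequence of unitaries. For subalgebras $N_n\subset P_n$, the expectation onto $\Pi_\omega N_n$ is given by $(x_n)_n\mapsto(E_{N_n}(x_n))_n$.

Call $g:\mathcal U(\mathbf P)\to[0,\infty)$ an *ultralimit function* if there are functions $g_n:\mathcal U(P_n)\to[0,\infty)$ such that $g(u)=\lim_\omega g_n(u_n)$ whenever $u=(u_n)_n$ with $u_n\in\mathcal U(P_n)$. Examples are $\|p(u)\|_2$ and $|\tau(p(u))|$, where $p$ is a noncommutative polynomial in $u,u^*$ with coefficients in $\mathbf P$. We use the usual diagonal argument in the following form.

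**Lemma.** *Let $g^1,g^2,\dots$ be ultralimit functions. Suppose that there are $v_k\in\mathcal U(\mathbf P)$ with $\lim_k g^j(v_k)=0$ for every $j$. Then there is $u\in\mathcal U(\mathbf P)$ with $g^j(u)=0$ for every $j$.*

*Proof.* Put $\Phi=\sum_j2^{-j}\min(g^j,1)$ and $\Phi_n=\sum_j2^{-j}\min(g^j_n,1)$. The series converge uniformly, so $\Phi$ is the ultralimit of the $\Phi_n$. Choose $u_n\in\mathcal U(P_n)$ with $\Phi_n(u_n)\le\inf\Phi_n+1/n$. Then $u=(u_n)_n$ minimizes $\Phi$. Since $\Phi(v_k)\to0$, we get $\Phi(u)=0$. $\square$

## 2. Approximate free independence by minimization

In this section $Q\subset M$ are finite von Neumann algebras, $N=Q'\cap M$ and $E=E_N$. **We assume that (1.3.1) holds.**

**2.1. Notation.** Let $X\subset M$. A *word over $X$* is a finite string whose letters are elements of $X$ or one of two symbols $U,U^{-1}$. It is *reduced* if it is nonempty, no two letters from $X$ are adjacent, and no $U$ is adjacent to a $U^{-1}$. A *subword* is a string of consecutive letters, so a nonempty subword of a reduced word is reduced.

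We write $|w|$ for the number of letters of $w$. For a unitary $u$, we write $w(u)\in M$ for the product obtained by substituting $u$ for $U$. The empty word has value $1$.

We first choose the directions in which to move a unitary. The symbol $\operatorname{Av}_a$ denotes the arithmetic mean over a finite family, in which repetitions are allowed.

**2.2. Lemma.** *For every finite $Y\subset M$ and every $\eta>0$, there is a finite family of self-adjoint elements $a\in Q$, with $\|a\|\le2$, such that for all $y,z\in Y$:*

*(i) $\|E(yaz)\|_2\le\eta$ for every member $a$ of the family;*

*(ii) $\|\operatorname{Av}_a\, aya-E(y)\|_2\le\eta$.*

*Proof.* We may assume $Y=Y^*$. Take $v_1,\dots,v_m$ as in (1.2.1). By (1.3.1), there is $h\in\mathcal U(Q)$ such that the unitaries $g_{rs}=v_s^*hv_r$ satisfy $\|E(yg_{rs}z)\|_2\le\eta/2$ for all $r,s$ and all $y,z\in Y$. Taking adjoints gives the same bound for $g_{rs}^*$. Our family consists of the $2m^2$ elements
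$$\frac{g_{rs}+g_{rs}^*}{\sqrt2},\qquad\frac{g_{rs}-g_{rs}^*}{i\sqrt2}\qquad(1\le r,s\le m).$$
They satisfy (i), and
$$\operatorname{Av}_a\,aya=\frac1{2m^2}\sum_{r,s}\big(g_{rs}yg_{rs}^*+g_{rs}^*yg_{rs}\big).$$
Since $E(y)$ commutes with $Q$, (1.2.1) shows that $\frac1m\sum_rg_{rs}yg_{rs}^*$ is within $\eta$ of $E(y)$ in $\|\cdot\|_2$, for each $s$. The same holds for $\frac1m\sum_sg_{rs}^*yg_{rs}$, for each $r$. This proves (ii). $\square$

**2.3. Proposition.** *Let $X\subset M\ominus N$ be finite, let $\ell\ge1$ and let $\varepsilon>0$. There is $u\in\mathcal U(Q)$ such that $\|E(w(u))\|_2\le\varepsilon$ for every reduced word $w$ over $X$ with $|w|\le\ell$.*

*Proof.* After rescaling, we may assume that $X$ consists of contractions. Let $W$ be the finite set of reduced words over $X$ of length at most $\ell$. Put
$$\delta=\frac1{2\ell^2|W|},\qquad m_w(u)=\|E(w(u))\|_2,\qquad F(u)=\sum_{w\in W}\delta^{2|w|}m_w(u)^2 .$$
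It suffices to show that the infimum of $F$ on $\mathcal U(Q)$ is $0$.

Fix $u\in\mathcal U(Q)$ and $0<t\le1$. Apply Lemma 2.2 with $Y=\{1\}\cup\{w(u):w\in W\}$ and $\eta=t^2$. We will estimate $\operatorname{Av}_aF(e^{ita}u)$. Below, the constants in $O(\cdot)$ depend only on $\ell$, and errors in $M$ are measured in $\|\cdot\|_2$.

*The variation of one word.* Let $w\in W$ contain $k\ge1$ symbols, which from left to right are $U^{\gamma_1},\dots,U^{\gamma_k}$, with $\gamma_p=\pm1$. Replacing $u$ by $e^{isa}u$ inserts $e^{isa}$ immediately before each $U$, and $e^{-isa}$ immediately after each $U^{-1}$. Number these insertion points $1,\dots,k$. They are distinct, because $U^{-1}U$ does not occur in $w$.

Give the left and right ends of $w$ the numbers $0$ and $k+1$; an end may coincide with an insertion point. For $p<q$, let $y_{p,q}\in Y$ be the value at $u$ of the subword between the points $p$ and $q$. Then
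$$\varphi(s):=w(e^{isa}u)=y_{0,1}\,e^{i\gamma_1sa}\,y_{1,2}\cdots e^{i\gamma_ksa}\,y_{k,k+1}.$$
We have $\|\varphi^{(j)}(s)\|\le(2\ell)^j$ for all $j$ and all real $s$, and
$$\varphi'(0)=i\sum_{p=1}^k\gamma_p\,y_{0,p}\,a\,y_{p,k+1},$$
$$\varphi''(0)=-\sum_{p=1}^ky_{0,p}\,a^2\,y_{p,k+1}-2\sum_{1\le p<q\le k}\gamma_p\gamma_q\,y_{0,p}\,a\,y_{p,q}\,a\,y_{q,k+1}.$$

By 2.2(i), $E(\varphi'(0))=O(t^2)$. Taylor's formula therefore gives
$$E(\varphi(t))=E(w(u))+\tfrac{t^2}2E(\varphi''(0))+O(t^3),$$
and hence
$$m_w(e^{ita}u)^2=m_w(u)^2+t^2\operatorname{Re}\big\langle\varphi''(0),E(w(u))\big\rangle+O(t^3).$$
By 2.2(ii), applied to $1$ and to the $y_{p,q}$,
$$\operatorname{Av}_a\varphi''(0)=-k\,w(u)-2\sum_{1\le p<q\le k}\gamma_p\gamma_q\,y_{0,p}\,E(y_{p,q})\,y_{q,k+1}+O(t^2).$$
All the $y_{p,q}$ are contractions, and $\langle w(u),E(w(u))\rangle=m_w(u)^2$. So the Cauchy–Schwarz inequality yields
$$\operatorname{Av}_a m_w(e^{ita}u)^2\le(1-kt^2)\,m_w(u)^2+2t^2\sum_{1\le p<q\le k}\|E(y_{p,q})\|_2\,m_w(u)+O(t^3).\tag{1}$$

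*The cross terms come from shorter words.* Let $1\le p<q\le k$. We claim that
$$\|E(y_{p,q})\|_2=m_{w'}(u)\quad\text{for some }w'\in W\text{ with }|w'|<|w|.$$
The subword between $p$ and $q$ is nonempty, hence reduced. If it is a proper subword, take it as $w'$. Otherwise both ends of $w$ are insertion points, which means that $w=Uw'U^{-1}$. Here $w'$ is nonempty because $w$ is reduced, and $E(y_{p,q})=E(uw'(u)u^*)=E(w'(u))$. This proves the claim.

By the definition of $F$,
$$\delta^{|w|}m_w(u)\le F(u)^{1/2}\qquad\text{and}\qquad\delta^{|w|}m_{w'}(u)\le\delta F(u)^{1/2}.$$
There are at most $\ell^2/2$ pairs $p<q$, and $k\geq 1$. Multiplying (1) by $\delta^{2|w|}$, we obtain
$$\delta^{2|w|}\operatorname{Av}_am_w(e^{ita}u)^2\le(1-t^2)\,\delta^{2|w|}m_w(u)^2+\ell^2\delta\,t^2F(u)+O(t^3).\tag{2}$$
This also holds if $w$ contains no symbol $U^{\pm1}$. In that case $w$ is a single letter of $X$, and $m_w$ vanishes identically.

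*Summing over the words.* Add up (2) over $w\in W$ and use $\ell^2\delta|W|=1/2$. With a constant $K$ depending only on $\ell$ and $|W|$, we get
$$\inf F\le\operatorname{Av}_aF(e^{ita}u)\le(1-t^2/2)F(u)+Kt^3 .$$
Taking the infimum over $u$ gives $\inf F\le2Kt$. Now let $t\to0$. $\square$

## 3. Free independence in the ultraproduct

**3.1. Theorem.** *Let $\mathbf Q\subset\mathbf M$ be as in 0.1. Put $\mathbf N=\Pi_\omega(Q_n'\cap M_n)$ in case (a), and $\mathbf N=B$ in case (b).*

*1° For every separable subspace $X\subset\mathbf M\ominus\mathbf N$, there is $u\in\mathcal U(\mathbf Q)$ such that $E_{\mathbf N}(w(u))=0$ for all reduced words $w$ over $X$.*

*2° $\mathbf Q'\cap\mathbf M=\mathbf N$.*

*Proof.* 1° The element $E_{\mathbf N}(w(u))$ depends $\|\cdot\|_2$-continuously on each letter from $X$ when the other letters are fixed. It is therefore enough to treat words over a countable dense subset $X_0=\{x_1,x_2,\dots\}$ of $X$.

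*Case (a).* Put $N_n=Q_n'\cap M_n$. Represent $x_j$ by a bounded sequence $(x_{j,n})_n$. After subtracting $E_{N_n}(x_{j,n})$, we may assume that $x_{j,n}\in M_n\ominus N_n$.

By 1.3, Proposition 2.3 applies to $Q_n\subset M_n$. Use it with the set $\{x_{1,n},\dots,x_{n,n}\}$, $\ell=n$ and $\varepsilon=1/n$, to get $u_n\in\mathcal U(Q_n)$. Since $E_{\mathbf N}$ is computed coordinatewise, $u=(u_n)_n$ has the required property.

*Case (b).* Let $B_1\subset B_2\subset\cdots$ be finite dimensional subalgebras generating $B$, and put $P_k=B_k'\cap\mathbf M$. For each minimal central projection $e$ of $B_k$, we have $e\mathbf Me\simeq B_ke\otimes P_ke$, where $P_ke$ is a II₁ factor. Hence $P_k$ is diffuse and $P_k'\cap\mathbf M=B_k$.

If $h\in P_k$ is a Haar unitary, then $\|E_{B_k}(yh^mz)\|_2\to0$ as $m\to\infty$ for all $y,z\in\mathbf M$, because $B_k$ is finite dimensional. Thus $P_k\subset\mathbf M$ satisfies (1.3.1). Also $X_0\subset\mathbf M\ominus B_k$. Proposition 2.3 gives $v_k\in\mathcal U(P_k)$ with $\|E_{B_k}(w(v_k))\|_2\le1/k$ for all reduced words $w$ over $\{x_1,\dots,x_k\}$ of length at most $k$.

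Let $S$ be a countable set with linear span $\bigcup_kB_k$. Consider the countably many ultralimit functions on $\mathcal U(\mathbf M)$ given by
$$u\mapsto\|ub-bu\|_2,\qquad u\mapsto|\tau(b\,w(u))|\qquad(b\in S,\ w\text{ reduced over }X_0).\tag{3}$$
Each of them tends to $0$ along $(v_k)$, since any given $b\in S$ lies in $B_k$ for all large $k$. By Lemma 1.5, they all vanish at some $u\in\mathcal U(\mathbf M)$. This says that $u\in B'\cap\mathbf M$ and that $E_B(w(u))=0$ for every reduced word $w$ over $X_0$.

2° Clearly $\mathbf N\subset\mathbf Q'\cap\mathbf M$. Let $x\in(\mathbf Q'\cap\mathbf M)\ominus\mathbf N$, and apply 1° to the span of $x$ and $x^*$. The resulting unitary $u$ commutes with $x$, and the word $x^*UxU^{-1}$ is reduced. Therefore $\|x\|_2^2=\tau(x^*uxu^*)=0$. $\square$

*Proof of 0.1.* By 3.1.2°, $X\subset\mathbf M\ominus\mathbf N$. Take $u$ as in 3.1.1° and let $A=\{u\}''$. The words $U^k$, $k\ne0$, are reduced, so $u$ is a Haar unitary and $A$ is diffuse.

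Let $x_0,\dots,x_n$ be as in 0.1 and let $k_1,\dots,k_n$ be nonzero integers. Then $x_0u^{k_1}x_1\cdots u^{k_n}x_n$ is the value at $u$ of a reduced word, so its expectation onto $\mathbf Q'\cap\mathbf M$ is zero. The span of $\{u^k:k\ne0\}$ is $\|\cdot\|_2$-dense in $A\ominus\mathbb C1$. By linearity and continuity, we may replace the powers $u^{k_i}$, one at a time, by arbitrary elements $a_i\in A\ominus\mathbb C1$. $\square$

*Proof of 0.2.* Let $\theta:B_1\to B_2$ be the given isomorphism. Since $\mathbf M$ is a finite factor, the restriction of $\theta$ to any finite dimensional subalgebra is implemented by a unitary of $\mathbf M$. By 1.4 and Lemma 1.5, applied to the functions $\|ub-\theta(b)u\|_2$, so is $\theta$ itself. We may thus assume that $B_1=B_2=B$ and $\theta=\mathrm{id}$.

Apply case (b) of 3.1.1° to $X=(N_1\ominus B)+(N_2\ominus B)$. The resulting unitary $u$ commutes with $B$. Every alternating product of elements of $u(N_1\ominus B)u^*$ and $N_2\ominus B$ is the value at $u$ of a reduced word. Hence $uN_1u^*$ and $N_2$ are free with amalgamation over $B$. $\square$

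## 4. Two larger classes of subalgebras

Theorem 4.3 of [P4] is stated for two classes of subalgebras that contain those of 0.1. Both can be treated by applying Proposition 2.3 directly to $\mathbf Q\subset\mathbf M$.

**4.1. Theorem.** *The conclusion of 0.1 also holds under either of the following assumptions, where $\mathbf N=\mathbf Q'\cap\mathbf M$:*

*(a′) $\mathbf Q=\Pi_\omega Q_n$ for some von Neumann subalgebras $Q_n\subset M_n$, and $\mathbf Q\not\prec_{\mathbf M}\mathbf N$;*

*(b′) $\mathbf N$ is separable and $\mathbf N'\cap\mathbf M=\mathbf Q$.*

*Proof.* As in Section 3, it suffices to take a countable set $X_0\subset\mathbf M\ominus\mathbf N$ and find $u\in\mathcal U(\mathbf Q)$ with $E_{\mathbf N}(w(u))=0$ for all reduced words $w$ over $X_0$. If $\mathbf Q\subset\mathbf M$ satisfies (1.3.1), then Proposition 2.3 gives $v_k\in\mathcal U(\mathbf Q)$ such that
$$\|E_{\mathbf N}(w(v_k))\|_2\to0\quad\text{for every reduced word $w$ over $X_0$.}\tag{4}$$

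*Case (a′).* Condition (1.3.1) holds by 1.3. Put $N_n=Q_n'\cap M_n$. We recall why the obvious inclusion $\Pi_\omega N_n\subset\mathbf N$ is an equality. Suppose that $x=(x_n)_n\in\mathbf N$ with $x_n\in M_n\ominus N_n$. By (1.2.1), there are $h_n\in\mathcal U(Q_n)$ with $\operatorname{Re}\tau(x_n^*h_nx_nh_n^*)\le1/n$. Since $(h_n)_n$ commutes with $x$, this forces $x=0$.

Consequently, each $u\mapsto\|E_{\mathbf N}(w(u))\|_2$ is an ultralimit function on $\mathcal U(\mathbf Q)$. We conclude by (4) and Lemma 1.5.

*Case (b′).* We first check that $\mathbf Q$ is diffuse. Otherwise it has a direct summand with a finite system of matrix units $(e_{rs})$. For $x\in e_{11}\mathbf Me_{11}$, the element $\sum_re_{r1}xe_{1r}$ lies in $\mathbf N$ and compresses to $x$. So $e_{11}\mathbf Me_{11}$ is separable, which is impossible in a non-separable II₁ factor.

Let $h\in\mathbf Q$ be a Haar unitary, and let $S$ be a countable dense subset of $\mathbf N$. Given a finite set $Y\subset\mathbf M$, the functions
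$$u\mapsto\|ub-bu\|_2,\qquad u\mapsto|\tau(byuz)|\qquad(b\in S,\ y,z\in Y)$$
tend to $0$ along $(h^k)$. Lemma 1.5 gives a unitary $h'\in\mathbf N'\cap\mathbf M=\mathbf Q$ with $E_{\mathbf N}(yh'z)=0$ for all $y,z\in Y$. Thus (1.3.1) holds, and so does (4).

The functions (3), formed with this set $S$, therefore tend to $0$ along $(v_k)$. A common zero, provided by Lemma 1.5, is the required unitary. $\square$
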